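\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Interaction correction to the anomalous Hall effect in ferromagnetic films with spin-flip scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The electron-electron interaction in the diffusion channel is generally held to leave the anomalous Hall conductivity $\sigma_{xy}$ unchanged, so that a $\ln T$ term in $\sigma_{xy}$ is read as evidence of weak localization. We show that this cancellation fails when the spin along the magnetization is not conserved. The exchange and Hartree terms then both give a $\ln T$ correction, which survives in a magnetic field that destroys weak localization. We obtain it for arbitrary interaction strength and for two spin bands with arbitrary parameters. The mechanism of the Hall effect enters through one constant, which we calculate for skew scattering and for Rashba coupling. For the diffusive Rashba ferromagnet we also find the full temperature dependence. There the interaction generates a Hall conductivity on the scale $e^2/\pi h$ from an action that has no classical Hall response.
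\end{abstract}

\maketitle

A ferromagnetic metal carries a Hall current that is tied to its magnetization and not to the Lorentz force. This anomalous Hall (AH) effect is due to spin-orbit (s-o) coupling, acting through skew scattering \cite{smit}, side jumps \cite{berger} or the Berry curvature of the bands \cite{karplus} (for a review, see \cite{nagaosa}). One part of the s-o coupling conserves the spin $S_z$ along the magnetization, and the other part flips it. The latter enters the AH conductivity $\sigma_{xy}$ at second order and need not be negligible: it supplies about one fifth of the intrinsic value in FePt \cite{zhang}.

In a disordered film, weak localization (WL) and the electron-electron interaction both add $\ln T$ terms to $\sigma_{xx}$ \cite{aa}. The interaction does not correct the normal Hall conductivity \cite{akll}. Langenfeld and W\"olfle \cite{langenfeld} found the same for the exchange correction to the AH conductivity, in accord with the data of Bergmann and Ye \cite{bergmann}. Mitra \textit{et al.} \cite{mitra} extended this statement to the Hartree terms and to side jumps, and attributed the $\ln T$ term they measured in Fe films to WL (see also \cite{dugaev,meier}). Muttalib and W\"olfle \cite{muttalib} derived the cancellation for impurities of any strength. Later, a $\sqrt T$ law of the kind expected from interactions was seen in $\sigma_{xy}$ of HgCr$_2$Se$_4$ \cite{yang}. This led Li and Levchenko \cite{li} to the Cooper channel, where they found a correction that is a logarithm of a logarithm in two dimensions and is suppressed below the exchange splitting. For the diffusion channel the accepted answer has remained zero. In all of these interaction calculations, however, the scattering amplitude conserves $S_z$.

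We present here the interaction correction with spin flips included. The film has two spin bands $s=\up,\dn$ (or $\pm1$), split by $\Delta$, with densities of states $N_s$, diffusion constants $D_s$ and sheet resistances $R_s=1/e^2N_sD_s$. We set $\hbar=k_B=1$ and $L_{00}=e^2/2\pi^2$. The spin-flip time is $\tau_{sf}$, and $\omega_0$ is the smallest of $|\Delta|$, the elastic rate $1/\tau$ and the rate of diffusion across the film. For $1/\tau_{sf}\ll T\ll\omega_0$ we find
\begin{equation}
\delta\sigma_{xy}=\tfrac12\,\sigma^{sf}L_{00}(R_\up+R_\dn)\,C\,\ln\frac{\omega_0}{T},
\label{main}
\end{equation}
\begin{equation}
C=\ln(1+\gamma)-\ln\frac{p_\up D_\up+p_\dn D_\dn}{D_\up^{\,p_\up}D_\dn^{\,p_\dn}} .
\label{C}
\end{equation}
Here $p_s=R_s/(R_\up+R_\dn)$, and $1+\gamma$ is the Stoner enhancement of the longitudinal spin susceptibility. The first term of $C$ is the Hartree part. The second is the exchange part; it compares an arithmetic with a geometric mean and so is negative unless $D_\up=D_\dn$. All dependence on the AH mechanism is contained in the $T$-independent conductance $\sigma^{sf}$, defined in Eq.~(\ref{SH}). It vanishes if $S_z$ is conserved, which reproduces Refs.~\cite{langenfeld,mitra,muttalib}. For skew scattering it equals the spin-flip part of $\sigma_{xy}$.

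The calculation is of first order in $L_{00}R_s$, of second order in the spin-flip amplitude, and of all orders in the interaction. The magnetization is normal to the film and lies along a rotation axis of order three or higher. We take spin waves to be frozen out and Cooperons to be cut off by the orbital field. Where Cooperons survive, their contribution is additive at this order.

We describe the film by the replica nonlinear sigma model \cite{finkelstein}, with the interaction decoupled by fluctuating potentials $\phi_s$ as in \cite{kamenev}. Below $\omega_0$ there is one matrix $Q_s$ per spin, with $Q_s^2=1$, acting on Matsubara frequencies $\varepsilon$ and on replicas. The action is
\begin{eqnarray}
S&=&\frac{\pi}{4}\sum_sN_s\Tr\left[D_s(\nabla Q_s)^2-4(\varepsilon+i\phi_s)Q_s\right]\nonumber\\
&&+\pi r\Tr Y^2-\frac12\int\phi^T(U^{-1}+N)\phi+S_H .\quad
\label{S}
\end{eqnarray}
The trace includes the space integral, and $\int$ runs over space and imaginary time $t$. We have defined $Y=(Q_\up-Q_\dn)/2$, $N=\mathrm{diag}(N_\up,N_\dn)$ and $1/\tau_{sf}=r(1/N_\up+1/N_\dn)$. The matrix $U_{ss'}$ contains the Coulomb and Fermi-liquid interactions between the two densities. In $\nabla_i=\partial_i-i[A_i,\,\cdot\,]$ the vector potential, with the charge absorbed, is uniform: $A_i=a_ie^{-i\Omega t}+a_i^*e^{i\Omega t}$, $\Omega>0$. The conductivity is read from the effective action per area and replica,
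\begin{equation}
S_{\rm eff}=\frac{\Omega}{e^2T}\,a_i^*\,\sigma_{ij}(i\Omega)\,a_j .
\label{kubo}
\end{equation}
The terms written out in Eq.~(\ref{S}) are even under $y\to-y$ and cannot produce a Hall current. By rotation symmetry, the leading odd terms $S_H$ have two gradients contracted with $\epsilon_{ij}$. Only single traces need be kept \cite{note1}.

We first determine the most general $S_H$. Since $Q_\up+Q_\dn$ anticommutes with $Y$ and has square $4(1-Y^2)$, we may write
\begin{equation}
Q_s=Q\sqrt{1-Y^2}+sY,\quad Q^2=1,\quad\{Q,Y\}=0 .
\end{equation}
At the saddle point $Q=\Lambda\equiv\mathrm{sgn}\,\varepsilon$ and $Y=0$, so one loop requires $S_H$ only to order $Y^2$. We use three facts.

(i) The trace of a product of $Q$'s and an odd number of matrices that anticommute with $Q$ vanishes. Both $Y$ and $\nabla_iQ$ are such matrices.

(ii) Differentiating $\{Q,Y\}=0$ gives $\nabla_iY=Y_i-\frac12Q\{\nabla_iQ,Y\}$, where $Y_i$ anticommutes with $Q$.

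(iii) Because $[\nabla_x,\nabla_y]=0$, integration by parts shows that $(X,X',X'')\equiv\epsilon_{ij}\Tr X\nabla_iX'\nabla_jX''$ is cyclically symmetric.

By (ii), every term is a trace of $Q^p$, $p=0$ or $1$, times a product of $Y$, $Y_i$ and $\nabla_iQ$. At order $Y^0$ the only nonzero term is $(Q,Q,Q)$. This is Pruisken's term \cite{pruisken}. Its variation $3(\delta Q,Q,Q)$ vanishes by (i), so it is a constant in perturbation theory. At order $Y$, (i) leaves only $\epsilon_{ij}\Tr Q^p\nabla_iY\nabla_jQ=p\,(Y,Q,Q)$, which is zero. At order $Y^2$, consider first the products without $Y_i$. The trace $\Tr Q^p(Y\nabla_iQ)(Y\nabla_jQ)$ is symmetric in $i,j$, which leaves
\begin{equation}
I_p=\epsilon_{ij}\Tr Q^pY^2\nabla_iQ\nabla_jQ .
\end{equation}
Products with one $Y_i$ vanish by (i). Those with two equal $p\,(Q,Y,Y)$ up to multiples of $I_p$, and (i)--(iii) give
\begin{equation}
(Q,Y,Y)=-\tfrac12\epsilon_{ij}\Tr YQ\{\nabla_iQ,Y\}\nabla_jQ=\tfrac12I_1 .
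\label{QYY}
\end{equation}
Whatever the microscopic mechanism, therefore,
\begin{equation}
S_H=-\frac{\pi}{4e^2}\left[\sigma^0_{xy}(Q,Q,Q)-2\sigma^{sf}I_1+\sigma'I_0\right]
\label{SH}
\end{equation}
up to $O(Y^3)$. If $S_z$ is conserved, $S_H$ is a sum of one-spin terms $(Q_s,Q_s,Q_s)=(Q,Q,Q)$. Then $\sigma^{sf}=\sigma'=0$ and there can be no correction.

We come now to the quantum correction. The block of $A_i$ that leads from $\varepsilon<0$ to $\varepsilon>0$ is $a_i$ times a shift by $\Omega$. Hence
\begin{equation}
\epsilon_{ij}\nabla_i\Lambda\nabla_j\Lambda=-4\,\epsilon_{ij}a_i^*a_j\,\Lambda P,
\end{equation}
where $P$ projects on $|\varepsilon|<\Omega$. To second order in the fluctuations we may set $Q=\Lambda$ in $I_p$, so that
\begin{equation}
S_H=\frac{\pi}{e^2}\,\epsilon_{ij}a_i^*a_j
\Tr P\left[\sigma^0_{xy}-2\sigma^{sf}Y^2+\sigma'\Lambda Y^2\right].
\label{SH2}
\end{equation}
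As $P$ contains $\Omega/\pi T$ frequencies, Eq.~(\ref{kubo}) identifies $\sigma^0_{xy}$ as the bare Hall conductivity. Equation (\ref{SH2}) is already of order $a^*a$. The whole one-loop correction to $\sigma_{xy}$ is thus its average at $A=0$.

To take this average we write, in blocks of $\mathrm{sgn}\,\varepsilon$,
\begin{equation}
Q_s=\begin{pmatrix}1-w_s\bar w_s/2&w_s\\ \bar w_s&-1+\bar w_sw_s/2\end{pmatrix}+\dots
\label{w}
\end{equation}
An element $w_{\varepsilon\varepsilon'}$ with $\varepsilon-\varepsilon'=\omega>0$ and momentum $q$ has the action $\frac\pi2\bar w\cD^{-1}w-i\pi(\bar\phi Nw+\bar wN\phi)$. Here $\phi$ and $\bar\phi$ are the Fourier components at $\pm(q,\omega)$, and
\begin{equation}
\cD^{-1}=\omega N+M,\quad M=\mathrm{diag}(N_sD_s)q^2+r\eta\eta^T,
\end{equation}
with $\eta^T=(1,-1)$. The stationary values are $w=2i\cD N\phi$ and $\bar w=2i\bar\phi N\cD$. They are the same for all $\omega/2\pi T$ elements with a given $\omega$. Fluctuations about them involve a free replica sum and drop out. Substitution yields $\langle\phi\bar\phi\rangle=-T(U^{-1}+N-\omega N\cD N)^{-1}$. The static compressibility matrix $\chi=(N^{-1}+U)^{-1}$ obeys $N-\chi=N(U^{-1}+N)^{-1}N$, so
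\begin{eqnarray}
\langle w\bar w\rangle&=&4T\,\cD\left[(N-\chi)^{-1}-\omega\cD\right]^{-1}\cD\nonumber\\
&=&-\frac{4T}{\omega}(\cD-\tilde\cD),\qquad\tilde\cD^{-1}=\omega\chi+M .\quad
\label{ww}
\end{eqnarray}

At given $\omega$, each of the two blocks of $P$ selects $\min(\omega,\Omega)/2\pi T$ elements of $w$. The blocks cancel in the $\sigma'$ term of Eq.~(\ref{SH2}). They add in the $\sigma^{sf}$ term, where $\Tr PY^2=\sum_{q,\omega}\min(\omega,\Omega)\,\bar w\eta\eta^Tw/4\pi T$. Equations (\ref{kubo}) and (\ref{ww}) then give
\begin{equation}
\delta\sigma_{xy}(i\Omega)=2T\sigma^{sf}\sum_{\omega>0}\frac{\min(\omega,\Omega)}{\Omega}\,\frac{J(\omega)}{\omega},
\label{sum}
\end{equation}
\begin{equation}
J(\omega)=\int\frac{d^2q}{(2\pi)^2}\,\eta^T(\cD-\tilde\cD)\eta .
\end{equation}
The continuation to the dc limit is done with the identity
\begin{eqnarray}
\sum_{\omega>0}\frac{\min(\omega,\Omega)}{\Omega}F(\omega)
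&=&\sum_{\omega>0}\omega\,\frac{F(\omega)-F(\omega+\Omega)}{\Omega}\nonumber\\
&\to&-\sum_{\omega>0}\omega F'(\omega),
\label{cont}
\end{eqnarray}
whose middle form is analytic for $\mathrm{Re}\,\Omega>0$. Logarithmic sums are cut off at $\omega_0$.

The long-range Coulomb part of $U$ enforces charge neutrality, so that $\chi\to\chi_0\eta\eta^T$ with
\begin{equation}
\frac1{\chi_0}=\frac1{N_\up}+\frac1{N_\dn}+\eta^TU\eta
\equiv\frac{1/N_\up+1/N_\dn}{1+\gamma}.
\end{equation}
This defines $\gamma$. In terms of the spin diffusion constant $D_*=(p_\up D_\up+p_\dn D_\dn)/(1+\gamma)$, inversion of the $2\times2$ matrices gives
\begin{eqnarray}
\frac1{\eta^T\cD\eta}&=&r+\Big[\sum_s\frac{e^2R_s}{q^2+\omega/D_s}\Big]^{-1},\nonumber\\
\frac1{\eta^T\tilde\cD\eta}&=&r+\Big[\sum_s\frac{e^2R_s}{q^2+\omega/D_*}\Big]^{-1}.
\label{etaD}
\end{eqnarray}
Equations (\ref{sum})--(\ref{etaD}) hold for any $T\tau_{sf}$. For $\omega\tau_{sf}\gg1$ we may drop $r$. The integral then converges at $Dq^2\sim\omega$ and is independent of $\omega$:
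\begin{equation}
J=\frac{e^2}{4\pi}\sum_sR_s\ln\frac{D_s}{D_*}=\frac{e^2}{4\pi}(R_\up+R_\dn)\,C .
\end{equation}
With $2\pi T\sum_\omega1/\omega\simeq\ln(\omega_0/T)$ this establishes Eqs.~(\ref{main}) and (\ref{C}). For $\omega\tau_{sf}\ll1$ one has $J=O(\omega)$, and the logarithm saturates at $T\sim1/\tau_{sf}$. In a bulk sample with resistivities $\rho_s$, the three-dimensional integral gives $J\propto\sqrt\omega$ for $\omega\tau_{sf}\gg1$. The $T$-dependent part of the correction is then
\begin{equation}
\delta\sigma_{xy}=\sigma^{sf}\frac{e^2\zeta(\frac12)}{4\pi}\sqrt{\frac{T}{2\pi}}
\sum_s\rho_s\left(D_*^{-1/2}-D_s^{-1/2}\right).
\end{equation}

Physically, a spin flip moves an electron between two Fermi seas that feel different fluctuating potentials. The associated Hall vertex is dressed much like a tunneling amplitude between two layers \cite{rudin}.

It remains to show that $\sigma^{sf}\neq0$. We take the impurity model of Ref.~\cite{mitra} and keep all three Pauli matrices,
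\begin{equation}
\hat V(\mathbf k,\mathbf k')=V\left[1+i\lambda\,\boldsymbol\tau\cdot(\mathbf k\times\mathbf k')\right].
\end{equation}
The thickness $d$ exceeds the mean free paths $l_s$, so the momenta are three-dimensional. Let $k_s$ be the Fermi momenta, $\nu_s=N_s/d$, $g_s=\lambda k_s^2\ll1$ and $\bar s=-s$. We take $\Delta$ comparable to the Fermi energy and $1/k_sl_s\ll|\nu_sV|\ll1$. In this regime skew scattering dominates, and $S_H$ comes from the cubic term of $-\Tr\ln(1-\hat VG)$, summed over impurities of density $n_i$. On the Fermi surface the Green's function $G$ reduces to $-i\pi\nu_s\cQ_s$, with the usual diffusive form $\cQ_s(\mathbf k)=Q_s-l_s\hat{\mathbf k}\cdot Q_s\nabla Q_s$. (The spin Hall term of nonmagnetic metals was derived in a similar expansion in \cite{virtanen1}.) The part with two flips is
\begin{eqnarray}
S^{(2)}_H&=&i\pi^3n_id\,V\sum_s\nu_s^2\nu_{\bar s}
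\big\langle\hat V_{s\bar s}(\mathbf k_2,\mathbf k_3)\hat V_{\bar ss}(\mathbf k_3,\mathbf k_1)\nonumber\\
&&\times\Tr\cQ_s(\mathbf k_1)\cQ_s(\mathbf k_2)\cQ_{\bar s}(\mathbf k_3)\big\rangle ,
\end{eqnarray}
where the brackets denote an average over directions. The amplitudes are linear in $\mathbf k_1$ and $\mathbf k_2$, and $\langle\mathbf k\cQ_s\rangle=-\frac13k_sl_sQ_s\nabla Q_s$. This uses up both gradients, so $\cQ_{\bar s}\to Q_{\bar s}$. After the average over $\mathbf k_3$, the antisymmetric part of $\hat V_{s\bar s}\hat V_{\bar ss}$ is
\begin{equation}
-\tfrac i3\,s\lambda^2V^2k_{\bar s}^2\,(\mathbf k_1\times\mathbf k_2)_z .
\label{VV}
\end{equation}
Using $1/R_s=\frac{2\pi}3e^2n_id\,V^2\nu_s^2l_s^2$, we obtain
\begin{equation}
S^{(2)}_H=-\frac{\pi^2}{18e^2}Vg_\up g_\dn\sum_s\frac{s\nu_{\bar s}}{R_s}\,(Q_{\bar s},Q_s,Q_s).
\end{equation}
Since $Q_{\bar s}=Q_s-2sY$, facts (i) and (iii) give $(Q_{\bar s},Q_s,Q_s)=(Q,Q,Q)-4(Q,Y,Y)$ to order $Y^2$. By Eq.~(\ref{QYY}) this equals $(Q,Q,Q)-2I_1$. The term therefore contributes equally to $\sigma^0_{xy}$ and $\sigma^{sf}$. The term linear in $\lambda$ is evaluated in the same way and is proportional to $(Q_s,Q_s,Q_s)$. Altogether,
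\begin{eqnarray}
\sigma^{sf}&=&\frac{2\pi}{9}Vg_\up g_\dn\left(\frac{\nu_\dn}{R_\up}-\frac{\nu_\up}{R_\dn}\right),\nonumber\\
\sigma^0_{xy}&=&-\frac{2\pi}3V\sum_s\frac{sg_s\nu_s}{R_s}+\sigma^{sf}.
\label{skew}
\end{eqnarray}
The first term of $\sigma^0_{xy}$ has the known skew-scattering angle \cite{takahashi}. The second can be checked against the Boltzmann equation. In the second Born approximation, Eq.~(\ref{VV}) makes the odd part of the squared amplitude for $\mathbf k_1\to\mathbf k_2$ equal to $2\pi s\lambda V^3(\nu_s-\nu_{\bar s}g_{\bar s}/3)(\mathbf k_1\times\mathbf k_2)_z$, with the same ratio of the two terms. Note that $\sigma^{sf}\propto D_\up-D_\dn$, and that $D_s\propto k_s$ for parabolic bands. The correction (\ref{main}) is thus nonzero in this model even with exchange alone ($\gamma=0$).

We next consider weak exchange splitting, $|\Delta|\tau\ll1$, where the spin mixing can be treated to all orders. Take a two-dimensional band $(\mathbf p-\boldsymbol\cA)^2/2m+\Delta\tau^z/2$ with scalar impurities and Rashba coupling, $\cA_x=\kappa\tau^y/2$ and $\cA_y=-\kappa\tau^x/2$, where $\kappa l\ll1$. The D'yakonov-Perel' rate is $\Gamma=D\kappa^2$, and the ratios of $T$, $\Gamma$ and $\Delta$ are now arbitrary. Both the matrix field $\hat Q$ and $\phi$ carry spin indices, and the electronic action is \cite{virtanen2}
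\begin{equation}
\frac{\pi N}{4}\Tr\Big[D(\nabla\hat Q-i[\boldsymbol\cA,\hat Q])^2
-4\big(\varepsilon+i\phi+\tfrac i2\Delta\tau^z\big)\hat Q\Big],
\label{SR}
\end{equation}
with $N$ the density of states per spin. It has no Hall response at $\hat Q=\Lambda$. The singlet mode decouples and contributes only to $\sigma_{xx}$. The triplet modes obey Eq.~(\ref{ww}) with $\chi=(1+\gamma)N$ and
\begin{equation}
M/N=D(q_x-\kappa S_y)^2+D(q_y+\kappa S_x)^2+i\Delta S_z ,
\end{equation}
where now $(S_a)_{bc}=-i\epsilon_{abc}$. We write $\cG(z)=(z+M/N)^{-1}$, $v_i=\partial(M/N)/\partial q_i$ and $\tilde\omega=(1+\gamma)\omega$.

The field $A$ provides no source for $w$ at order $a$ or $a^*a$, so only the part of (\ref{SR}) quadratic in $w$ is needed. The blocks $A_d$ of $A$ that commute with $\Lambda$ enter through $q\to q-[A_d,\,\cdot\,]$. Let this commutator act on the stationary $w_{\varepsilon,\varepsilon-\omega}$, which is constant on $0<\varepsilon<\omega$. The part that lowers $\omega$ gives zero. The part that raises it to $\omega+\Omega$ gives $a\,w\,f(\varepsilon)$, where $f$ is the indicator function of $(\Omega,\omega+\Omega)$ minus that of $(0,\omega)$. Thus
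\begin{equation}
\sum_\varepsilon f=0,\qquad\sum_\varepsilon f^2=\frac{\min(\omega,\Omega)}{\pi T}.
\end{equation}
The first relation removes the $\phi\phi A$ vertex, and with it the Aslamazov-Larkin terms. By the second, the $A_d^2$ term cancels against $-\frac\pi2ND|a|^2\Tr P\,\mathrm{diag}(w\bar w,\bar ww)$, which is the only $a^*a$ term from the off-diagonal blocks of $A$. What remains is second-order perturbation theory in $A_d$, namely $-\min(\omega,\Omega)Na_i^*a_j\,\bar wv_i\cG(\omega+\Omega)v_jw/2T$. Its average gives
\begin{eqnarray}
\delta\sigma_{ij}(i\Omega)&=&2e^2T\sum_{\omega>0}\frac{\min(\omega,\Omega)}{\omega\Omega}\int\frac{d^2q}{(2\pi)^2}\nonumber\\
&\times&\tr\left\{[\cG(\omega)-\cG(\tilde\omega)]v_i\cG(\omega+\Omega)v_j\right\}.\qquad
\label{matrix}
\end{eqnarray}
For $\kappa=\Delta=0$, each mode adds $L_{00}[(1+1/\gamma)\ln(1+\gamma)-1]\ln(1/T\tau)$ to $\sigma_{xx}$. This is the standard result \cite{aa,finkelstein}, with $\gamma=-1$ for the singlet.

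When the matrices do not commute, Eq.~(\ref{matrix}) has an antisymmetric part. It has the form of a Berry-curvature Kubo formula, with the diffusion operator in place of the Hamiltonian. In the dc limit we need $\epsilon_{ij}\tr\cG(\tilde\omega)v_i\cG(\omega)v_j$, since the corresponding term with equal arguments vanishes. The scalar part $2Dq_i$ of $v_i$ drops out because the two $\cG$'s commute. By rotation symmetry we take $\mathbf q$ along $x$, and set $x=Dq^2$, $b^2=4\Gamma x$, $u=\omega+x+\Gamma$ and $u_1=u+\Gamma$. Then
\begin{equation}
\cG(\omega)=\frac1{Z(u)}\begin{pmatrix}
uu_1&-\Delta u_1&ibu\\
\Delta u_1&uu_1-b^2&ib\Delta\\
-ibu&ib\Delta&u^2+\Delta^2\end{pmatrix},
\end{equation}
where $Z(u)=(u^2+\Delta^2)(u+\Gamma)-4\Gamma xu>0$. With $\tilde u=u+\gamma\omega$, multiplication gives
\begin{eqnarray}
\tr\cG(\tilde\omega)S_y\cG(\omega)S_x&=&-\tr\cG(\tilde\omega)S_x\cG(\omega)S_y\nonumber\\
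&=&\gamma\omega\Delta\,\Phi(\omega,x),
\end{eqnarray}
\begin{equation}
\Phi=\frac{u\tilde u+\Gamma(u+\tilde u+4x)-\Delta^2}{Z(u)Z(\tilde u)} .
\end{equation}
The required trace is therefore $-8D\Gamma\gamma\omega\Delta\Phi$. Applying Eq.~(\ref{cont}) to $\frac12\epsilon_{ij}\delta\sigma_{ij}$, we arrive at
\begin{equation}
\delta\sigma_{xy}=-4\pi L_{00}\,\gamma\Gamma\Delta\,T\sum_{\omega>0}\omega\,
\frac{\partial}{\partial\omega}\int_0^\infty\!dx\,\Phi .
\label{rashba}
\end{equation}

This expression needs no cutoff. At $T=0$ it becomes $2L_{00}\gamma\Gamma\Delta\int d\omega\,dx\,\Phi$, which is $L_{00}$ times a function of $\gamma$ and $\Delta/\Gamma$ alone. For $\Delta^2\le3\Gamma^2$ we have $\Phi>0$, so the result is nonzero, and it contains no small parameter when $\gamma\sim1$ and $\Delta\sim\Gamma$. For $T\gg\Gamma,|\Delta|$,
\begin{equation}
\delta\sigma_{xy}=\frac{6\zeta(3)L_{00}\gamma\Gamma\Delta}{(2\pi T)^2}
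\int_0^\infty\!\frac{dy}{(y+1)^2(y+1+\gamma)^2}.
\end{equation}
For $\Gamma\ll T\ll|\Delta|$ we have $\int dx\,\Phi\simeq-\ln(1+\gamma)/\gamma\omega\Delta^2$, and the sign is reversed:
\begin{equation}
\delta\sigma_{xy}=-2L_{00}\frac\Gamma\Delta\ln(1+\gamma)\ln\frac{|\Delta|}{T}.
\label{rlog}
\end{equation}

Equation (\ref{rlog}) was obtained without using $S_H$, so it tests Eq.~(\ref{main}). To find $\sigma^{sf}$ we eliminate the modes that are gapped by $\Delta$. Put $\hat Q=Q_0+\Xi-Q_0\Xi^2/2$, where $Q_0=\mathrm{diag}(Q_\up,Q_\dn)$ and $\Xi$ is off-diagonal in spin and anticommutes with $Q_0$. The leading $\Xi$ terms of (\ref{SR}) are
\begin{equation}
\frac{i\pi N}{4}\Tr\left[\Delta\tau^zQ_0\Xi^2-4D\,\Xi K\right],
\end{equation}
with $K=[\nabla_iQ_0,\cA_i]=-i\kappa(\tau^x\nabla_xY+\tau^y\nabla_yY)$. They are stationary at $\Xi=(D/\Delta)\tau^zQ_0(K-Q_0KQ_0)$, where they equal $-i\pi ND^2\Tr(\tau^zQ_0K^2)/\Delta$. The part containing $\epsilon_{ij}$ is $-2\pi ND(\Gamma/\Delta)(Q,Y,Y)$. Equations (\ref{QYY}) and (\ref{SH}) now give
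\begin{equation}
\sigma^{sf}=-\sigma_{xx}\,\Gamma/\Delta,\qquad\sigma_{xx}=2e^2ND .
\label{sfR}
\end{equation}
Inserting this in Eq.~(\ref{main}), with $R_s=2/\sigma_{xx}$ and $C=\ln(1+\gamma)$, reproduces Eq.~(\ref{rlog}) in sign and magnitude.

Experiments are usually reported through the coefficients $A_R$ and $A_{AH}$ of $-L_{00}R_0\ln T$ in $\delta R_{xx}/R_{xx}$ and $\delta R_{xy}/R_{xy}$, where $R_0$ is the sheet resistance \cite{bergmann,mitra}. Without WL, the earlier theory requires $A_{AH}=2A_R$. Equation (\ref{main}) replaces this by
\begin{equation}
2A_R-A_{AH}=-\frac{C}{2p_\up p_\dn}\,\frac{\sigma^{sf}}{\sigma^0_{xy}} .
\label{A}
\end{equation}
The right side grows with the spin polarization of the current. It is not bounded by unity, since Eq.~(\ref{sfR}) shows that $\sigma^{sf}$ need not vanish with $\sigma^0_{xy}$. It can be separated from WL by raising the field until the Cooperon is suppressed. We do not claim that Eq.~(\ref{A}) explains the value near unity found in Fe films \cite{mitra}. The constant $\sigma^{sf}$ is not known for Fe, and in the free-electron model (\ref{skew}) it is smaller than $\sigma^0_{xy}$ by a factor proportional to $g_s$.

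In conclusion, the absence of a diffusion-channel interaction correction to the AH conductivity depends on the conservation of $S_z$. Spin flips allow a Hall term that is not topological, and at one loop exactly one such term contributes, for any AH mechanism. It gives a $\ln T$ correction in films and a $\sqrt T$ correction in the bulk, from both the exchange and the Hartree interaction. In the diffusive Rashba ferromagnet the interaction produces a Hall conductivity of its own, which changes sign on cooling when $|\Delta|\gg\Gamma$. A $\ln T$ term in $\sigma_{xy}$ is therefore not sufficient by itself to establish weak localization.

\begin{thebibliography}{99}
\bibitem{smit} J. Smit, Physica \textbf{21}, 877 (1955).
\bibitem{berger} L. Berger, Phys. Rev. B \textbf{2}, 4559 (1970).
\bibitem{karplus} R. Karplus and J. M. Luttinger, Phys. Rev. \textbf{95}, 1154 (1954).
\bibitem{nagaosa} N. Nagaosa, J. Sinova, S. Onoda, A. H. MacDonald, and N. P. Ong, Rev. Mod. Phys. \textbf{82}, 1539 (2010).
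\bibitem{zhang} H. Zhang, F. Freimuth, S. Bl\"ugel, Y. Mokrousov, and I. Souza, Phys. Rev. Lett. \textbf{106}, 117202 (2011).
\bibitem{aa} B. L. Altshuler and A. G. Aronov, in \textit{Electron-Electron Interactions in Disordered Systems}, edited by A. L. Efros and M. Pollak (North-Holland, Amsterdam, 1985).
\bibitem{akll} B. L. Altshuler, D. Khmel'nitzkii, A. I. Larkin, and P. A. Lee, Phys. Rev. B \textbf{22}, 5142 (1980).
\bibitem{langenfeld} A. Langenfeld and P. W\"olfle, Phys. Rev. Lett. \textbf{67}, 739 (1991).
\bibitem{bergmann} G. Bergmann and F. Ye, Phys. Rev. Lett. \textbf{67}, 735 (1991).
\bibitem{mitra} P. Mitra, R. Misra, A. F. Hebard, K. A. Muttalib, and P. W\"olfle, Phys. Rev. Lett. \textbf{99}, 046804 (2007); arXiv:cond-mat/0606215.
\bibitem{dugaev} V. K. Dugaev, A. Cr\'epieux, and P. Bruno, Phys. Rev. B \textbf{64}, 104411 (2001).
\bibitem{meier} H. Meier, M. Yu. Kharitonov, and K. B. Efetov, Phys. Rev. B \textbf{80}, 045122 (2009).
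\bibitem{muttalib} K. A. Muttalib and P. W\"olfle, Phys. Rev. B \textbf{76}, 214415 (2007).
\bibitem{yang} S. Yang, Z. Li, C. Lin, C. Yi, Y. Shi, D. Culcer, and Y. Li, Phys. Rev. Lett. \textbf{123}, 096601 (2019).
\bibitem{li} S. Li and A. Levchenko, Phys. Rev. Lett. \textbf{124}, 156802 (2020).
\bibitem{finkelstein} A. M. Finkel'stein, Sov. Phys. JETP \textbf{57}, 97 (1983).
\bibitem{kamenev} A. Kamenev and A. Andreev, Phys. Rev. B \textbf{60}, 2218 (1999).
\bibitem{note1} At second order in the flip amplitude, both flips lie on one fermion loop. Any further loop gives a one-spin trace, which is constant unless it carries two gradients. The only product of traces left is $\Tr Y^2$ times a one-spin gradient term, and its one-loop average vanishes in the replica limit. Spin-mixing gradient terms without $\epsilon_{ij}$ change Eq.~(\ref{main}) only at fourth order in the flip amplitude. Hall terms with more gradients, or with a factor $\varepsilon+i\phi$, carry extra powers of $\omega/\omega_0$ and give no logarithm at leading order.
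\bibitem{pruisken} A. M. M. Pruisken, Nucl. Phys. B \textbf{235}, 277 (1984).
\bibitem{rudin} A. M. Rudin, I. L. Aleiner, and L. I. Glazman, Phys. Rev. B \textbf{55}, 9322 (1997).
\bibitem{virtanen1} P. Virtanen, F. S. Bergeret, and I. V. Tokatly, Phys. Rev. B \textbf{104}, 064515 (2021).
\bibitem{takahashi} S. Takahashi and S. Maekawa, Sci. Technol. Adv. Mater. \textbf{9}, 014105 (2008).
\bibitem{virtanen2} P. Virtanen, F. S. Bergeret, and I. V. Tokatly, Phys. Rev. B \textbf{105}, 224517 (2022). We use the leading term of their gradient expansion, in Matsubara form and without pairing. They also point out that the spin Hall term, unlike Pruisken's, is not a total derivative.
\end{thebibliography}

\end{document}
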